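\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title[Open GW invariants and the discriminant]{Open Gromov-Witten invariants of semi-Fano toric manifolds and the discriminant of the mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the theorem of Chan-Lau-Leung-Tseng that, for a compact semi-Fano toric manifold, the Lagrangian Floer superpotential is the Hori-Vafa superpotential corrected by the mirror map. No convergence is assumed. The two superpotentials differ by a formal change of parameters which preserves a discriminant. Such a change has finite order, and since it is tangent to the identity, it is trivial.
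\end{abstract}

\maketitle

\section{Introduction}

The Landau-Ginzburg mirror of a toric manifold receives corrections which can be defined in two ways: through the mirror map of Givental \cite{Giv} and Lian-Liu-Yau \cite{LLY}, or through the disk counts of Fukaya-Oh-Ohta-Ono \cite{FOOO1}. Chan-Lau-Leung-Tseng \cite{CLLT,CLLT2} showed that the results agree. In this paper we deduce their theorem by elementary field theory from two older facts, one about each construction.

\subsection{Superpotentials}
Let $X$ be a compact toric K\"ahler manifold which is \emph{semi-Fano}, meaning that $c_1=c_1(X)$ is nef. Its fan determines a family of Laurent polynomials $W^\circ_y$, the Hori-Vafa superpotential. Substituting the inverse mirror map $y=y^{\PF}(q)$ gives a superpotential $W^{\PF}_q$ depending on the K\"ahler parameters $q$. The generating function $W^{\LF}_q$ of open Gromov-Witten (GW) invariants of a moment fiber belongs to the same family after a rescaling of its variables, with parameters $y=y^{\LF}(q)$.

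\begin{theorem}[Restatement of Theorem \ref{main}]\label{intro_main}
For every compact semi-Fano toric K\"ahler manifold, $W^{\LF}_q=W^{\PF}_q$. The coefficients agree as formal power series in $q$.
\end{theorem}

This is the main theorem of \cite{CLLT}, without the hypothesis made there that the coefficients of $W^{\LF}$ converge.

Here is the argument. Let $\Delta(y;t)$ be the minimal polynomial of a critical value of $W^\circ_y$ over $\C(y)$. The critical values of $W^{\LF}$ are eigenvalues of quantum multiplication by $c_1$ \cite{FOOO2}, while the mirror theorem implies that $c_1$ is annihilated by $\Delta(y^{\PF};t)$. Hence $\Delta(y^{\LF};t)=\Delta(y^{\PF};t)$. We show that $\Delta$ determines $y$ up to finitely many choices. The formal automorphism relating $y^{\LF}$ and $y^{\PF}$ therefore has finite order. It is also tangent to the identity, so it is the identity.

\subsection{Computation of open GW invariants}
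Theorem \ref{intro_main} determines every one-pointed open GW invariant of a moment fiber. In Corollary \ref{formula} we recover the closed formula for their generating functions, together with the convergence of these functions.

\subsection{Earlier work}
The proof in \cite{CLLT} starts from the isomorphisms of quantum cohomology with the Jacobian rings of both superpotentials. It then uses generic semi-simplicity and universal unfoldings of analytic functions, and the latter are the reason for the convergence hypothesis. The unconditional theorem was first proved in \cite{CLLT2}, by comparing Kuranishi structures on moduli of disks in $X$ and of spheres in Seidel spaces, and computing the resulting closed invariants by degeneration and the results of \cite{GI}. Woodward-Xu \cite{WX} obtained another proof by constructing an open quantum Kirwan map. Gonz\'alez-Iritani \cite{GI2} derived the theorem from a conjectural degeneration formula for disks.

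Our starting point is that of \cite{CLLT}, but we need only the two consequences of those isomorphisms stated as Theorems \ref{giv} and \ref{fooo}. In particular, unlike \cite{CLLT2}, we do rely on \cite{FOOO2}. Nothing else about holomorphic curves is needed to compare the two superpotentials, and no result of \cite{CLLT} is used.

Several ingredients are borrowed. Comparing critical values is the idea of \cite{CLLT}, and it was used earlier in \cite[\S2.13]{FOOO2} to find the potential of the Hirzebruch surface $\mathbf F_2$. Lemma \ref{horn} is a form of the Horn-Kapranov uniformization \cite{Kap}. The iteration that ends the proof of Proposition \ref{rigid} is the classical one from H.~Cartan's uniqueness theorem. What we add is the rigidity statement of Proposition \ref{rigid} and the reduction of Theorem \ref{intro_main} to it.

\subsection{Outline}
Section \ref{review} fixes notation and states the two quoted theorems. Section \ref{disc} introduces $\Delta$ and proves its rigidity. Section \ref{equality} proves the main theorem and computes the open GW invariants.

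\section{Semi-Fano toric manifolds and their superpotentials}\label{review}

\subsection{Toric data and the Hori-Vafa superpotential}
Let $n=\dim_\C X$, let $v_1,\dots,v_m\in N\cong\Z^n$ be the primitive generators of the rays of the fan, and let $D_1,\dots,D_m$ be the toric divisors. Thus $c_1=\sum_iD_i$. Put $l=m-n$. The map $d\mapsto(D_i\cdot d)_i$ identifies $H_2(X)=H_2(X,\Z)$ with the lattice of linear relations among the $v_i$. As the fan is complete, there is a class $d_+$ with $D_i\cdot d_+>0$ for all $i$.

Choose a nef basis $p_1,\dots,p_l$ of $H^2(X,\Z)$, and write
$$D_i=\sum_a m_{ia}p_a,\qquad y^d=\prod_a y_a^{\,p_a\cdot d}\quad(d\in H_2(X)).$$
The $l$ vectors $(m_{ia})_i$ are the relations corresponding to the dual basis of $H_2(X)$. In particular they are linearly independent, and $\sum_im_{ia}v_i=0$.

Order the rays so that $v_1,\dots,v_n$ span a cone. Write $v_i=\sum_{j\le n}v_i^jv_j$ and $z^{v_i}=\prod_jz_j^{v_i^j}$. Let $\alpha_i\in H_2(X)$ correspond to the relation $v_i-\sum_jv_i^jv_j=0$. Then $\alpha_i=0$ for $i\le n$, and $\alpha_{n+1},\dots,\alpha_m$ is a basis. The \emph{Hori-Vafa superpotential} is
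$$W^\circ_y(z)=\sum_{i=1}^m y^{\alpha_i}z^{v_i}.$$
Over any field, the summands $Z_i=y^{\alpha_i}z^{v_i}$ identify the $z$-torus with the set of $Z$ with nonzero entries such that $\prod_iZ_i^{D_i\cdot d}=y^d$ for all $d$. Since $z_j\partial_{z_j}W^\circ_y=\sum_iv_i^jZ_i$, the critical points of $W^\circ_y$ are the solutions of
\begin{equation}\label{crit}
\prod_iZ_i^{m_{ia}}=y_a\quad(1\le a\le l),\qquad\sum_iZ_iv_i=0,
\end{equation}
and the critical value is $\sum_iZ_i$.

Let $R=\C[[q_1,\dots,q_l]]$, with maximal ideal $\mathfrak m$. Let $\Lambda$ be the Novikov field of series $\sum_k b_kT^{\lambda_k}$, with $b_k\in\C$ and real $\lambda_k\to\infty$. It is algebraically closed \cite[Lemma A.1]{FOOO1}, and we write $\val$ for the lowest exponent of a series. Fix a toric K\"ahler form in a class $\omega=\sum_a\omega_ap_a$, where the $\omega_a$ are positive and linearly independent over $\Q$. Then $q_a\mapsto T^{\omega_a}$ is injective on $R$, and we regard $R$ as a subring of $\Lambda$. We denote by $QH^*(X)$ the small quantum cohomology $(H^*(X,\Lambda),\star)$, in which curves of class $d$ have weight $q^d=T^{\omega\cdot d}$.

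\begin{defn}
A tuple $u\in R^l$ is \emph{normalized} if $u_a\in q_a(1+\mathfrak m)$ for all $a$.
\end{defn}

For such a tuple, the substitution $y_a\mapsto u_a$ is an isomorphism
$$\sigma_u:\C[[y_1,\dots,y_l]]\to R,$$
because its linear part is the identity. In particular the $u_a$ are algebraically independent over $\C$.

\subsection{The mirror map and the Batyrev relations}
For each $i$ let
\begin{equation}\label{g}
g_i(y)=\sum_d\frac{(-1)^{D_i\cdot d}\,(-D_i\cdot d-1)!}{\prod_{j\ne i}(D_j\cdot d)!}\,y^d,
\end{equation}
summed over effective classes with $c_1\cdot d=0$, $D_i\cdot d<0$, and $D_j\cdot d\ge0$ for $j\ne i$. The mirror map, read off from the first-order term of the $I$-function \cite{Giv}, is
\begin{equation}\label{mirror}
\log q_a=\log y_a-\sum_im_{ia}\,g_i(y).
\end{equation}
Its inverse $y^{\PF}(q)$ is normalized, and by definition $W^{\PF}_q=W^\circ_{y^{\PF}}$.

Define classes in $H^2(X,R)$ by
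$$\tilde p_a=\sum_b\frac{\partial\log q_b}{\partial\log y_a}\bigg|_{y=y^{\PF}}p_b,\qquad\tilde D_i=\sum_am_{ia}\tilde p_a.$$
Since $\tilde p_a\equiv p_a\bmod\mathfrak m$, the $\tilde p_a$ form a basis of $H^2(X,\Lambda)$. Write $c_1=\sum_ae_ap_a$. The vector field $E=\sum_ae_ay_a\partial_{y_a}$ multiplies $y^d$ by $c_1\cdot d$, so it kills every $g_i$. Therefore
\begin{equation}\label{euler}
\sum_i\tilde D_i=\sum_bE(\log q_b)\,p_b=\sum_be_bp_b=c_1.
\end{equation}
The first theorem we quote is the following consequence of the toric mirror theorem.

\begin{theorem}[Givental \cite{Giv}; see {\cite[Proposition 3.8]{GI}}]\label{giv}
For every $d\in H_2(X)$, the following relation holds in $QH^*(X)$, with all products taken with respect to $\star$:
$$\prod_{D_i\cdot d>0}\tilde D_i^{\,D_i\cdot d}=(y^{\PF})^d\prod_{D_i\cdot d<0}\tilde D_i^{\,-D_i\cdot d}.$$
\end{theorem}

\subsection{The Lagrangian Floer superpotential}
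Let $\beta_1,\dots,\beta_m$ be the basic disk classes bounded by a regular moment fiber, so that $\partial\beta_i=v_i$. Let $n_\beta$ be the one-pointed open GW invariant of \cite{FOOO1}. It is defined by the complex structure and the torus orbit, and does not depend on the K\"ahler class. By \cite{CO,FOOO1}, the potential function of the semi-Fano manifold $X$ is
\begin{equation}\label{potential}
\sum_{i=1}^m(1+\delta_i)\,q^{\alpha_i}z^{v_i},\qquad\delta_i=\sum_\alpha n_{\beta_i+\alpha}\,q^\alpha\in\mathfrak m,
\end{equation}
where $\alpha$ runs over nonzero effective classes with $c_1\cdot\alpha=0$. As in \cite{CLLT}, we let $W^{\LF}_q$ be the result of substituting $z_j/(1+\delta_j)$ for $z_j$ in \eqref{potential}. The substitution turns the $i$-th coefficient into $q^{\alpha_i}\prod_j(1+\delta_j)^{D_j\cdot\alpha_i}$. Hence
\begin{equation}\label{yLF}
W^{\LF}_q=W^\circ_{y^{\LF}},\qquad y^{\LF}_a=q_a\prod_i(1+\delta_i)^{m_{ia}},
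\end{equation}
and $y^{\LF}$ is normalized.

The second theorem we quote is one inclusion of \cite[Theorem 1.1.4]{FOOO2}, with zero bulk deformation. For its origin, see \cite[\S6]{Aur}.

\begin{theorem}[Fukaya-Oh-Ohta-Ono \cite{FOOO2}]\label{fooo}
Let $z\in(\Lambda^\times)^n$ be a critical point of $W^{\LF}_q$ at which all $m$ summands have positive valuation. Then $W^{\LF}_q(z)$ is an eigenvalue of $c_1\star$ on $QH^*(X)$.
\end{theorem}

The condition on the summands says that $\val z$ lies in the interior of the moment polytope. The rescaling of the $z_j$ changes neither this condition nor the critical values.

\section{The discriminant of the Hori-Vafa superpotential}\label{disc}

The linear equation in \eqref{crit} can be solved once and for all. Let $L=\C(x_1,\dots,x_l)$ be a field of rational functions, and define elements of $L$ by
$$Z_i=\sum_am_{ia}x_a,\qquad y_a=\prod_iZ_i^{m_{ia}},\qquad w=\sum_iZ_i.$$
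They satisfy \eqref{crit} identically.

\begin{lemma}\label{horn}
The elements $y_1,\dots,y_l\in L$ are algebraically independent over $\C$, and
\begin{equation}\label{dw}
dw=\sum_ax_a\,\frac{dy_a}{y_a}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial\log y_a/\partial x_b=\sum_im_{ia}m_{ib}/Z_i$. At the point $x_a=p_a\cdot d_+$ all the $Z_i$ are positive, so this matrix is positive definite there. This proves independence. Moreover
$$\sum_ax_a\,\frac{dy_a}{y_a}=\sum_{i,a}m_{ia}x_a\,\frac{dZ_i}{Z_i}=\sum_idZ_i=dw.\qedhere$$
\end{proof}

We may thus treat the $y_a$ as independent variables, and $L$ is a finite extension of $K=\C(y_1,\dots,y_l)$.

\begin{defn}
The \emph{discriminant} $\Delta(y;t)\in K[t]$ is the monic minimal polynomial of $w$ over $K$.
\end{defn}

If $u$ is normalized, then $y_a\mapsto u_a$ embeds $K$ in $\Lambda$. So $\Delta(u;t)\in\Lambda[t]$ is defined, is monic of degree $\deg_t\Delta$, and has distinct roots.

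\begin{lemma}\label{batyrev}
The identity $\Delta(y^{\PF};c_1)=0$ holds in $QH^*(X)$, and $x_1,\dots,x_l$ are linearly independent over $K$.
\end{lemma}

\begin{proof}
Theorem \ref{giv} with $d=d_+$ shows that every $\tilde D_i$ is invertible. So $x_a\mapsto\tilde p_a$ defines a $\C$-algebra homomorphism
$$\rho:B=\C[x_1,\dots,x_l,Z_1^{-1},\dots,Z_m^{-1}]\longrightarrow QH^*(X).$$
By Theorem \ref{giv} and \eqref{euler}, $\rho(y_a)=y^{\PF}_a$ and $\rho(w)=c_1$. Nonzero polynomials in $y$ go to nonzero scalars, so $\rho$ extends to the localization $K\cdot B\subset L$. Applying $\rho$ to $\Delta(y;w)=0$ gives the first claim. A $K$-linear relation among the $x_a$ is sent to a $\Lambda$-linear relation among the $\tilde p_a$. Since these form a basis of $H^2(X,\Lambda)$ and $\rho$ is injective on $K$, the relation is trivial.
\end{proof}

The next statement is the key step of the paper.

\begin{prop}[Rigidity]\label{rigid}
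If $u$ and $u'$ are normalized and $\Delta(u;t)=\Delta(u';t)$, then $u=u'$.
\end{prop}

\begin{proof}
Let $K_0\subset K$ be the field generated over $\C$ by the coefficients of $\Delta$. We claim that $K$ is algebraic over $K_0$. If not, there is a nonzero derivation $\xi$ of $K$ vanishing on $K_0$, and it extends to the finite extension $L$. Applying $\xi$ to $\Delta(y;w)=0$ gives $\partial_t\Delta(y;w)\,\xi(w)=0$, so $\xi(w)=0$. By \eqref{dw},
$$\sum_a\frac{\xi(y_a)}{y_a}\,x_a=0.$$
The coefficients lie in $K$, so Lemma \ref{batyrev} gives $\xi(y_a)=0$ for all $a$. This contradicts $\xi\neq0$ and proves the claim.

Now consider the automorphism $\sigma=\sigma_{u'}^{-1}\circ\sigma_u$ of $\C[[y]]$. Extend it to the fraction field of $\C[[y]]$, which contains $K$. By hypothesis $\sigma$ fixes $K_0$ pointwise. By the claim, for each $a$ the iterates $\sigma^k(y_a)$ are all roots of one nonzero polynomial over $K_0$, so they form a finite set.

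Let $\mathfrak n$ be the maximal ideal of $\C[[y]]$. As $u$ and $u'$ are normalized, $\sigma$ acts trivially on $\mathfrak n/\mathfrak n^2$, and hence on every $\mathfrak n^r/\mathfrak n^{r+1}$. Suppose that $f=\sigma(y_a)-y_a$ is nonzero, say $f\in\mathfrak n^r\setminus\mathfrak n^{r+1}$. Then
$$\sigma^k(y_a)=y_a+f+\sigma(f)+\dots+\sigma^{k-1}(f)\equiv y_a+kf\pmod{\mathfrak n^{r+1}},$$
so the iterates are pairwise distinct, a contradiction. Hence $\sigma(y_a)=y_a$ for all $a$, that is, $u=u'$.
\end{proof}

\section{Equality of the two superpotentials}\label{equality}

\subsection{The main theorem}
To apply Theorem \ref{fooo} we need to know that the critical points lie over the interior of the moment polytope. Statements of this kind are familiar (compare \cite{GW}), and the semi-Fano case is quickly proved.

\begin{lemma}\label{inside}
Let $u$ be normalized, and let $Z\in(\Lambda^\times)^m$ solve \eqref{crit} with $y=u$. Then $\val Z_i>0$ for all $i$.
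\end{lemma}

\begin{proof}
Taking valuations in \eqref{crit} gives $\sum_i(\val Z_i)D_i=\omega$. Let $\mu=\min_i\val Z_i$, and suppose that $\mu\le0$. Since $c_1$ is nef, the class
$$\sum_i(\val Z_i-\mu)D_i=\omega-\mu c_1$$
is K\"ahler. Its polytope $\{r:\langle v_i,r\rangle\ge\mu-\val Z_i\text{ for all }i\}$ therefore has the fan of $X$ as its normal fan. This polytope contains the origin, and the facets through the origin are those with $\val Z_i=\mu$. The corresponding $v_i$ thus span a cone of the fan and are linearly independent. But the coefficient of $T^\mu$ in $\sum_iZ_iv_i=0$ is a nontrivial linear relation among them.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a compact semi-Fano toric K\"ahler manifold. Then $y^{\LF}=y^{\PF}$ in $R^l$, and hence $W^{\LF}_q=W^{\PF}_q$.
\end{theorem}

\begin{proof}
Let $\lambda\in\Lambda$ be a root of $\Delta(y^{\LF};t)$. The embedding $K\to\Lambda$ given by $y\mapsto y^{\LF}$ extends to $K(w)$ by $w\mapsto\lambda$. It extends further to $L$, because $\Lambda$ is algebraically closed. The images of the $Z_i$ solve \eqref{crit} with $y=y^{\LF}$, so they define a critical point of $W^{\LF}_q$ with value $\lambda$. By Lemma \ref{inside} and Theorem \ref{fooo}, $\lambda$ is an eigenvalue of $c_1\star$. By Lemma \ref{batyrev}, $\Delta(y^{\PF};\lambda)=0$.

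Thus every root of $\Delta(y^{\LF};t)$ is a root of $\Delta(y^{\PF};t)$. Both polynomials are monic of the same degree and have distinct roots, so they are equal. Proposition \ref{rigid} gives $y^{\LF}=y^{\PF}$.
\end{proof}

\subsection{Application to open GW invariants}
The following formula is \cite[Theorem 1.1]{CLLT2}. Our deduction of it from Theorem \ref{main} is a shortened form of the one in \cite[\S5]{CLLT}.

\begin{corollary}\label{formula}
For each $i$ we have $1+\delta_i(q)=\exp g_i(y^{\PF}(q))$, and this series converges near $q=0$.
\end{corollary}

\begin{proof}
Put $A_i=\log(1+\delta_i)-g_i(y^{\PF})\in\mathfrak m$. By \eqref{mirror}, \eqref{yLF} and Theorem \ref{main}, $\sum_im_{ia}A_i=0$ for all $a$. So the $A_i$ satisfy every linear relation that the $v_i$ do, and $A_i=\nu(v_i)$ for some $\R$-linear map $\nu:N\otimes\R\to R$. The vertices of the convex hull of $v_1,\dots,v_m$ span $N\otimes\R$. It therefore suffices to show that $g_i=\delta_i=0$ whenever $v_i$ is a vertex.

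For a vertex $v_i$, there is no nonzero class $d$ with $c_1\cdot d=0$ and $D_j\cdot d\ge0$ for all $j\ne i$. Indeed, the relation given by $d$ would express $v_i$ as a convex combination of the other $v_j$. Hence $g_i=0$.

If $\delta_i\ne0$, there is a stable disk in some class $\beta_i+\alpha$ with $\alpha\ne0$ and $c_1\cdot\alpha=0$. It consists of a disk of class $\beta_i$ and spheres of Chern number zero (\cite{CO,FOOO1}; see \cite[Lemma 2.3]{CLLT2}). The disk misses $D_j$ for every $j\ne i$. By connectedness, some nonconstant sphere meets the image of the disk, and so is contained in no such $D_j$. Its class is a $d$ of the kind just excluded. Hence $\delta_i=0$, and the formula follows.

Finally, by the multinomial theorem, the coefficient of $y^d$ in \eqref{g} has absolute value at most $(m-1)^{-D_i\cdot d}$. The exponent is linear in $d$, so $g_i$ converges near $0$. Then $y^{\PF}$ converges by the inverse function theorem, and so does $\delta_i$.
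\end{proof}

\subsection{Examples}
For the Hirzebruch surface $\mathbf F_2$, take the rays $(1,0)$, $(0,1)$, $(-1,-2)$, $(0,-1)$. Then $Z=(x_1,\,x_2,\,x_1,\,x_2-2x_1)$ and $w=2x_2$, and
$$\Delta(y;t)=(t^2-4y_2)^2-64\,y_1y_2^2.$$
Here the coefficients of $\Delta$ generate $K$. The inverse mirror map is $y^{\PF}_1=q_1/(1+q_1)^2$, $y^{\PF}_2=q_2(1+q_1)$, which gives the known values $\delta_4=q_1$ and $\delta_1=\delta_2=\delta_3=0$.

For $\mathbb P^1\times\mathbb P^1$ the critical values are $\pm2\sqrt{y_1}\pm2\sqrt{y_2}$, so $\Delta$ is symmetric in $y_1$ and $y_2$. The finite ambiguity in the proof of Proposition \ref{rigid} thus does occur, and the normalization is what removes it.

\end{document}
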